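\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\begin{document}
\title{\bf Exactly one scalar nonet below 1 GeV\\
in unitarized meson models with chiral symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Unitarized meson models are known, from numerical pole searches at particular
parameter values, to generate a light scalar nonet. We prove this for an
infinite-dimensional class of coupled-channel models with point-like vertices
normalized by current algebra. The confinement spectrum may be anything above
1.285~GeV, and the subtraction constants are arbitrary, as are left-hand cuts
of one sign. The Riemann sheet on which flavor multiplets are formed then
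carries exactly nine states with $|\sqrt{s}|<1$~GeV: two isoscalars, one
isovector and two isodoublets. There are no exotic partners. This holds for
the physical, unequal thresholds and for all masses with
$m_K/4\le m_\pi\le m_K\le500$~MeV. The nine poles move continuously into a
singlet and an octet when flavor symmetry is restored. For some parameters
they are virtual states. The mass bound is given in closed form and, in the
chiral limit, is within about 1\% of the best possible.
\end{abstract}

\section{Introduction}

The mesons $f_0(500)$, $K_0^*(700)$, $f_0(980)$ and $a_0(980)$ lie far below
the $P$-wave $q\bar q$ levels of most quark models. Jaffe \cite{Jaffe}
proposed that they are four-quark states. Van Beveren, Rijken, Metzger,
Dullemond, Rupp and Ribeiro \cite{vB} found that no such input is needed. They
coupled a confinement spectrum starting near 1.3~GeV to two-meson channels,
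and a complete nonet of poles appeared below 1~GeV. They also reported that
the two broad poles depend noticeably on the transition potential, and that
the strange one can move above 1~GeV.

Light scalar poles have since been obtained in other unitarized quark models
\cite{Tornqvist,ZhouXiao}, where the Adler zeros are essential
\cite{Tornqvist,Adlerzeros}. They also arise when chiral amplitudes are
unitarized, with or without bare states \cite{OO,GNP}. Dispersion relations
now give precise positions for the $f_0(500)$, $K_0^*(700)$ and $f_0(980)$
\cite{Roy}.

Four poles with the right quantum numbers need not form a multiplet. Oller
\cite{Oller} therefore followed them towards the $SU(3)$ limit. The most
complete study is that of Pel\'aez, Rab\'an and Ruiz de Elvira \cite{PRR}, who
use one-loop chiral amplitudes. They find that the familiar second-sheet poles
do not become degenerate. The singlet and the octet are formed by their shadow
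poles \cite{shadow}, on the sheet reached by crossing all two-meson cuts. This
is the only unphysical sheet whose definition respects flavor symmetry, and we
call it the \emph{symmetric sheet}.

As far as we know, the evidence for the nonet at unequal thresholds consists
of such pole searches, each made for a particular amplitude and a particular
path of masses. They leave open whether the nonet survives other choices of
the poorly known short-distance terms, whether it stays light, and whether
further poles have been missed.

Here we answer these questions by a proof, for a large class of models. The
tools are classical. Herglotz functions were applied to inverse amplitudes by
Castillejo, Dalitz and Dyson \cite{CDD}, and Kamiya and Hyodo \cite{KH} used
the argument principle to follow poles in coupled channels. Counting complex
zeros by a signature is familiar from Krein and Langer \cite{KL}. The absence
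of exotic bound states was related to the chiral coupling strengths in
\cite{HJH}. What we add is an explicit circle in the energy plane that no pole
can cross, whatever the thresholds, bare states and subtraction constants,
together with the exact count inside it.

\section{The Model}

We consider $S$-wave scattering of two octet pseudoscalars in a sector of
fixed isospin and strangeness, with channels $j=1,\dots,n$. To a channel with
masses $m_1,m_2>0$ we assign the phase space
\begin{equation}
\rho_j(s)=\sqrt{\frac{s-s_j}{s+b_j}}\,,\qquad s_j=(m_1+m_2)^2,\qquad
b_j=\frac{(m_1^2-m_2^2)^2}{4m_1m_2}\,.
\label{rho}
\end{equation}
For equal masses this is exactly $2k/\sqrt s$. For unequal masses it agrees
with $2k/\sqrt s$ at threshold and at infinity, but has no pseudothreshold. At
physical masses the two differ by less than 2.5\% everywhere above threshold.
We always work at $\im s\ge0$, with $\rho_j$ in the first quadrant. The lower
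half-plane follows by reflection.

The unitary scattering matrix is $S=1+2i\rho^{1/2}T\rho^{1/2}$, with
\begin{equation}
T=[1+V(B-J)]^{-1}V,\qquad
J_j(s)=\frac{s+b_j}{\pi}\int_{s_j}^\infty
\frac{\rho_j(x)\,dx}{(x+b_j)(x-s)}\,,
\label{T}
\end{equation}
where $\rho$ and $J$ are diagonal. Let $P$ project onto the flavor singlet and
octet, and $Q=1-P$ onto the $\mathbf{27}$. With $F$ the pion decay constant,
the kernel is
\begin{equation}
rV(s)=D-\gamma sQ+s\int_{[0,1/M^2]}\frac{d\mu(\tau)}{1-\tau s}\,,
\qquad r=16\pi F^2 .
\label{V}
\end{equation}
Here $D$ is real and symmetric, and $\gamma>0$. The measure $\mu$ takes values
in the real positive semidefinite matrices, and $\mu=P\mu P$.

A confinement level of mass $M_k\ge M$ and coupling vector $g_k$ contributes
the point mass $g_kg_k^T$ at $\tau=1/M_k^2$. Weight at $\tau=0$ is a contact
term. The levels may be infinite in number and may break flavor symmetry.
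Glueballs, four-quark nonets and heavy continua can be included in the same
way. The oscillator of \cite{vB} has $M=1.287$~GeV. We require only that the
total weight $C=\int d\mu$ and the other constants be those of current
algebra:
\begin{equation}
C=\tfrac32P_{\mathbf 1}+\tfrac34P_{\mathbf 8},\qquad\gamma=\tfrac12,
\label{norm}
\end{equation}
with $D$ given in the Appendix. The way $C$ is shared among the levels is
free.

The symmetric matrix $B(s)$ represents the remaining dynamics. It may be any
function analytic for $\im s>0$ with
\begin{equation}
\im B\equiv(B-B^\dagger)/2i\ \ge\ 0 .
\end{equation}
In the energy range considered it must be continuous up to the real axis, and
real above the lowest threshold. This admits every real matrix of subtraction
constants, a momentum cutoff above that range, and left-hand cuts on which
$\im T^{-1}\ge0$. For $M=\infty$ and constant diagonal $B$, the isoscalar
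amplitude is the usual leading-order chiral unitary one \cite{OO}.

On the symmetric sheet $J$ is replaced by $J-2i\rho$. Since
$(1+VX)^{-1}=1-TX$ there, the poles are precisely the zeros of
\begin{equation}
d(s)=\det[1+X(s)V(s)],\qquad X=B-J+2i\rho .
\end{equation}
With arbitrary $B$ a pole can reach the real axis, so we need a rule for
counting it. We give the loops a small absorption,
\begin{equation}
d_\epsilon(s)=\det[1+X(s+i\epsilon)V(s)],\qquad\epsilon>0,
\end{equation}
and call a \emph{state} a limit, as $\epsilon\to0$, of zeros of $d_\epsilon$
in the upper half-plane. States are counted with multiplicity. By Hurwitz's
theorem the nonreal states are exactly the nonreal poles. Real poles that are
not such limits are not counted. An example is the $I=2$ virtual pole next to
the left-hand cut \cite{Zhou}.

\section{Results}

The main result is the following. All proofs are in the Appendix.

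\begin{theorem}
\label{nonet}
Let $F\le93$~MeV, $M\ge1.285$~GeV, and
\begin{equation}
0<\tfrac14m_K\le m_\pi\le m_K\le500\ \text{MeV},\qquad
m_K^2\le m_\eta^2\le\tfrac13(4m_K^2-m_\pi^2).
\label{masses}
\end{equation}
For every $\mu$ and $B$ as above, the following holds on the symmetric sheet.
\begin{enumerate}
\item[(a)] The states with $|\sqrt s|<1$~GeV are exactly two isoscalars, one
isovector, and one isodoublet for each sign of the strangeness. There is no
state with $I=2$, with $I=\frac32$, or with strangeness $\pm2$.
\item[(b)] There is no state with $1\le|\sqrt s|\le1.14$~GeV.
\item[(c)] The nine states move continuously along every continuous path of
admissible parameters. If the masses, $\mu$ and $B$ are flavor symmetric, the
states form a singlet and a degenerate octet.
\item[(d)] For $(m_\pi,m_K,m_\eta)=(138,496,548)$~MeV, $|\sqrt s|$ is below
$0.80$~GeV for both isoscalars, below $0.93$~GeV for the isodoublets, and
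below $0.99$~GeV for the isovector.
\end{enumerate}
\end{theorem}

This follows from a criterion that holds for any number of channels and any
real orthogonal projector $P$, without the normalization (\ref{norm}).

\begin{theorem}
\label{count}
Suppose that, for some $c>0$ and $s_A,\beta,b\ge0$,
\begin{equation}
C\ge cP,\qquad 0\le-PDP\le s_AC,\qquad\|PDQ\|\le\beta,\qquad
P\diag(b_j)P\le bP .
\label{hyp}
\end{equation}
Suppose that some $L$ with $s_A<L<M^2$ satisfies $\Phi(L)<1$, where
\begin{equation}
\Phi(L)=\frac1c\left[\frac1{(L-s_A)^2}+\frac1{4(M^2-s_A)(M^2-L)}\right]
\left[\frac{r(L+b)}{1.44}+\frac{\beta^2}{\gamma}\right].
\label{Phi}
\end{equation}
Then no state has $|s|=L$, and the number of states with $|s|<L$ is the rank
of $P$. Their positions depend continuously on the parameters as long as these
conditions hold.
\end{theorem}

The number $s_A$ bounds the Adler zeros of the attractive channels. The term
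containing $M$ bounds the effect of the entire confinement spectrum, and
$\beta$ measures the mixing with the $\mathbf{27}$. Neither $B$ nor the
thresholds $s_j$ appear.

The reason for the result is simple. When all channels are continued, the
imaginary parts of their loops have the same sign, so a pole cannot pass
through the cuts. It cannot pass through the circle $|s|=L$ either, because
the chiral attraction is already too strong there. The number of enclosed
states is thus an invariant, equal to the number of attractive flavor
channels. For two identical octets these are $\mathbf 1\oplus\mathbf 8$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|c|c||c|c|c||c|c|}
\hline
Masses & $I$ & rank $P$ & $s_A$ & $b$ & $\beta^2/\gamma$ & $L$ & $\Phi(L)$\\
\hline
all of (\ref{masses}) & 0 & 2 & 0.223 & 0 & 0.007 & 1, 1.32 & 0.80, 0.74\\
 & 1/2 & 1 & 0.223 & 0.199 & 0.005 & 1, 1.32 & 0.95, 0.85\\
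 & 1 & 1 & 0.264 & 0.137 & 0.003 & 1, 1.32 & 0.99, 0.86\\
\hline
physical & 0 & 2 & 0.093 & 0 & 0.007 & 0.64 & 0.94\\
 & 1/2 & 1 & 0.169 & 0.170 & 0.005 & 0.86 & 0.98\\
 & 1 & 1 & 0.260 & 0.105 & 0.003 & 0.98 & 0.97\\
\hline
\end{tabular}
\end{center}
\caption{The constants of (\ref{hyp}) in GeV units, rounded upwards. The last
column, also rounded upwards, is their substitution into (\ref{Phi}) with
$c=3/4$, $r=0.435$ and $M^2=1.65$.}
\label{tab}
\end{table}

Table~\ref{tab} gives the constants for the three nonexotic sectors. If only
the $\pi\pi$ channel is kept, the symmetric sheet is the ordinary second
sheet. Then $c=1$, $s_A=0.01$~GeV$^2$ and $b=\beta=0$, and
$\Phi(0.36~\text{GeV}^2)<0.97$ for every $M\ge0.9$~GeV. So there is exactly
one $\sigma$ with $|\sqrt s|<0.6$~GeV. The dispersive value of this modulus is
about 0.52~GeV \cite{Roy}.

Three further facts, also proved in the Appendix, show how far these
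statements can be pushed.

(i) The constant 1.44 in (\ref{Phi}) cannot be replaced by 1.47. In the chiral
limit with $M=\infty$, the bound on $|\sqrt s|$ is thus within about 1\% of
the best possible.

(ii) The choice of sheet matters. For $M=\infty$ we have $\Phi(L)\to0$ as
$L\to\infty$, so the nine states are the only ones on the entire symmetric
sheet. On a sheet where some but not all channels are continued, a suitable
constant $B$ produces an arbitrarily heavy pole.

(iii) Take the flavor limit with common mass $m\le140$~MeV and $F\ge80$~MeV.
If the subtraction is moderate, meaning $0\le J-B\le2$ on $[0,4m^2]$, all nine
states are nonreal. They are then resonances on the sheet adjacent to the
physical region.

\section{Conclusions}

In the models (\ref{T})--(\ref{norm}), a complete scalar nonet below 1~GeV
follows from unitarity, the value of $F$, and the absence of bare states below
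1.285~GeV. No choice of confinement spectrum, of the sharing of couplings, or
of subtraction constants can remove a member, add one, or push one above
1~GeV. The existence of the nonet, found numerically in \cite{vB}, and its
continuous connection to a singlet and an octet, found numerically in
\cite{PRR}, are therefore theorems for this class. They hold throughout a
region of masses that contains the physical point and reaches the flavor and
chiral limits.

The result has definite limits. At physical masses it concerns the poles that
form the multiplet, which are shadows of the tabulated second-sheet poles, and
it does not improve the dispersive positions of the latter. We have not
determined for which $B$ these states are nonreal at physical masses. The
class does not literally contain the Gaussian vertices of \cite{vB} or the
one-loop amplitudes of \cite{PRR}. It omits the pseudothreshold singularities
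of unequal masses and does not impose crossing symmetry. We also make no claim
about poles on the physical sheet, which on-shell unitarizations can have.

\appendix
\section{Appendix}

\subsection*{The loop function}

Write $X=B+\diag(\chi_j)$ with $\chi_j=2i\rho_j-J_j$. The integral in
(\ref{T}) is the standard equal-mass loop in the variable $s+b_j$, so
\begin{equation}
\chi_j=i\rho_j-\frac2\pi+\frac2\pi\int_0^1
\frac{\rho_j^2\,dt}{1-t^2\rho_j^2}\,.
\label{chi}
\end{equation}

\begin{lemma}
\label{loop}
For $\im s>0$ and any threshold, $\im\chi_j(s)\ge1.44\,\im s/|s+b_j|$.
\end{lemma}

\begin{proof}
Put $\theta=\arg(s+b_j)$ and $u=(s_j+b_j)/|s+b_j|$, so that
$\rho^2=1-ue^{-i\theta}$. We must show that $\im\chi\ge1.44\sin\theta$. Take
the imaginary part of (\ref{chi}) and substitute $x=ut^2/(1-t^2)$. This gives
\[
\im\chi=\re\rho+H(u),\qquad
H(u)=\frac{\sin\theta}\pi\int_0^\infty
\frac{\sqrt{1+u/x}}{|x+e^{i\theta}|^2}\,dx .
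\]
The function $H$ is increasing and concave, and $H(0)=\theta/\pi$. From
$|x+e^{i\theta}|\le x+1$ we get $H(1)\ge(2/\pi)\sin\theta$. Hence
$H(\frac12)\ge(3/2\pi)\sin\theta>0.477\sin\theta$.

We have $2(\re\rho)^2=|\rho^2|+1-u\cos\theta$ and
\[
|\rho^2|\ge\re(-e^{2i\theta}\rho^2)=u\cos\theta-\cos2\theta .
\]
Therefore $\re\rho\ge\sin\theta$, which settles the case $u\ge\frac12$.

For $u\le\frac12$ we use $\im\chi\ge\sqrt{1-u\cos\theta}+H(u)$. The right side
is concave in $u$, so it is enough to check the endpoints. At $u=\frac12$ we
have $1-\frac12\cos\theta\ge0.93\sin^2\theta$, because $0.93z^2-0.5z+0.07$ has
no real root, and $\sqrt{0.93}+0.477>1.44$. At $u=0$ the tangent to the sine
at $\theta=1.35$ gives $\sin\theta\le0.681+0.22\,\theta$. Hence
$1.44\sin\theta\le1+\theta/\pi$.
\end{proof}

\subsection*{The confinement spectrum}

A Herglotz function is analytic with nonnegative imaginary part for
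$\im s>0$. We use two standard facts \cite{KK}. Subtracting the principal part
at a real pole leaves a Herglotz function. A Herglotz function that is
analytic and nonnegative on $(-\infty,M^2)$ has the form
\begin{equation}
h(s)=h_\infty+\int_{[M^2,\infty)}\frac{d\lambda(t)}{t-s},\qquad
h_\infty\ge0,\quad d\lambda\ge0 .
\label{stieltjes}
\end{equation}

\begin{lemma}
\label{tower}
Let $\nu$ be a positive measure on $[0,1/M^2]$ of mass $c_\nu>0$. Let
$f(s)=-\delta+s\int d\nu/(1-\tau s)$ with $0\le\delta\le s_Ac_\nu$. If
$y=\im s>0$ and $s_A<|s|=L<M^2$, then
\[
\frac{\im f}{|f|^2}\le\frac y{c_\nu}
\left[\frac1{(L-s_A)^2}+\frac1{4(M^2-s_A)(M^2-L)}\right].
\]
\end{lemma}

\begin{proof}
The function $f$ is Herglotz and increases strictly on $(-\infty,M^2)$. Since
$f(0)\le0\le f(s_A)$, it has a single zero $s_0$ there, with
$0\le s_0\le s_A$. Thus $f(s)=(s-s_0)\Sigma(s)$, where
\[
\Sigma(s)=\int\frac{d\nu(\tau)}{(1-\tau s)(1-\tau s_0)},\qquad
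R\equiv\frac1{\Sigma(s_0)}\le\frac1{c_\nu}.
\]
Removing the pole of $-1/f$ leaves the Herglotz function
\[
h(s)=\frac R{s-s_0}-\frac1{f(s)}=\frac{R-1/\Sigma(s)}{s-s_0}.
\]
It is nonnegative on $(-\infty,M^2)$, because $\Sigma$ is positive and
nondecreasing there. So (\ref{stieltjes}) applies. For $s_0<x<M^2$ we have
$h(x)\le R/(x-s_0)$. Letting $x\uparrow M^2$ gives
\[
\int\frac{d\lambda(t)}{t-M^2}\le\frac R{M^2-s_0}.
\]
Also $|t-s|^2\ge(t-L)^2\ge4(t-M^2)(M^2-L)$ for $t\ge M^2$. The claim follows
on inserting these two bounds into
\[
\frac{\im f}{|f|^2}=\frac{Ry}{|s-s_0|^2}+y\int\frac{d\lambda(t)}{|t-s|^2}.
\]
For $M=\infty$ one simply has $h=0$.
\end{proof}

\subsection*{A contour without poles}

\begin{lemma}
\label{barrier}
Assume (\ref{hyp}), $s_A<L<M^2$ and $\Phi(L)<1$. Let $Y$ be a complex matrix.
Then $1+YV(s)$ is invertible in each of the following cases:
\begin{enumerate}
\item[(A)] $-L\le s\le L$ and $\im Y>0$;
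\item[(B)] $|s|=L$, $y=\im s>0$ and $\im Y\ge1.44\,y\diag[1/(L+b_j)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $(1+YV)w=0$ with $w\ne0$, and put $v=rVw$. Then $w=-Yv/r$, so
$v\ne0$ and
\begin{equation}
\im(w^\dagger rVw)=\frac1r\,v^\dagger(\im Y)v>0 .
\label{flux}
\end{equation}
In case (A), $V$ is real and symmetric. The left side then vanishes, which is
a contradiction.

In case (B), put $w_+=Pw$, $w_-=Qw$, $f=w_+^\dagger rVw_+$ and
$U^2=\sum_j|v_j|^2/(L+b_j)$. By (\ref{V}) the left side of (\ref{flux}) equals
$\im f-\gamma y\|w_-\|^2$. Hence
\begin{equation}
\frac{\im f}y\ \ge\ \frac{1.44}r\,U^2+\gamma\|w_-\|^2>0 .
\label{lower}
\end{equation}
In particular $w_+\ne0$, and we normalize $\|w_+\|=1$. Only $D$ connects the
ranges of $P$ and $Q$, so $f=w_+^\dagger v-w_+^\dagger Dw_-$. By (\ref{hyp}),
$\sum_j(L+b_j)|w_{+j}|^2\le L+b$. The Cauchy--Schwarz inequality then gives
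\[
|f|\le\sqrt{L+b}\;U+\beta\|w_-\| .
\]
A second application, together with (\ref{lower}), gives
\[
|f|^2\le\left[\frac{r(L+b)}{1.44}+\frac{\beta^2}\gamma\right]\frac{\im f}y .
\]
With $w_+$ held fixed, $f$ is a function of the kind in Lemma~\ref{tower},
with $d\nu=w_+^\dagger d\mu\,w_+$ and $c_\nu\ge c$. Combining the two
estimates gives $1\le\Phi(L)$, a contradiction.
\end{proof}

\subsection*{Proof of Theorem \ref{count}}

Let $\Omega=\{|s|<L,\ \im s>0\}$, let $p$ be the rank of $P$, and fix
$\epsilon>0$. The matrix $X(s+i\epsilon)$ is analytic near
$\overline\Omega$. Since $y/\sqrt{x^2+y^2}$ is nondecreasing in $y$,
Lemma~\ref{loop} shows that it satisfies (A) on the diameter and (B) on the
arc.

Choose $\xi>\max\{1.44,\,r/(cL)\}$. For $0\le t\le1$ put
\[
Y_t=(1-t)X(s+i\epsilon)+it\xi,\qquad
rV_t=(1-t)D-\gamma sQ+s\int\frac{d\mu(\tau)}{1-(1-t)\tau s}.
\]
Each $V_t$ has the form (\ref{V}) and satisfies (\ref{hyp}) with the same
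constants. Each $Y_t$ satisfies (A) on the diameter and (B) on the arc. By
Lemma~\ref{barrier}, $\det(1+Y_tV_t)$ has no zero on $\partial\Omega$. Its
number of zeros in $\Omega$ is therefore independent of $t$. At $t=1$ it
equals
\[
(1-i\xi\gamma s/r)^{n-p}\prod_{k=1}^p(1+i\xi c_ks/r),
\]
where the $c_k\ge c$ are the nonzero eigenvalues of $C$. The $p$ zeros
$ir/(\xi c_k)$ lie in $\Omega$, and the others lie in the lower half-plane. So
$d_\epsilon$ has exactly $p$ zeros in $\Omega$. Since $\Phi<1$ also for radii
close to $L$, a neighborhood of the arc is free of zeros, uniformly in
$\epsilon$.

It remains to take the limit. Consider a path of parameters, labelled by
$\alpha$, along which the masses, $V$ and $B$ vary continuously, uniformly for
the values of $s$ involved. The function
\[
\hat d_\epsilon(s)=d_\epsilon(s)\prod_j\sqrt{s+i\epsilon+b_j}
\]
is jointly continuous in $\alpha$, in small $\epsilon\ge0$ and in
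$s\in\overline\Omega$. Fix $\alpha_0$, and let $Z$ be the zero set of
$\hat d_0$ in $\overline\Omega$. By case (B), $\hat d_0$ is not identically
zero. Hence the nonreal points of $Z$ are isolated, and by the reflection
principle $Z$ contains no real interval. So $Z$ is compact and totally
disconnected.

For $\epsilon>0$ the unordered $p$-tuple of zeros is continuous in
$(\alpha,\epsilon)$, by Rouch\'e's theorem. Its cluster set as
$(\alpha,\epsilon)\to(\alpha_0,0)$ is a nested intersection of nonempty
compact connected sets, and is therefore connected. It consists of $p$-tuples
from $Z$, so it is a single tuple. This proves that the limit exists and is
continuous in $\alpha$. It also shows that every real state is a zero of
$\hat d_0$. \hfill$\square$

\subsection*{The chiral kernel and the proof of Theorem \ref{nonet}}

Put $\Delta=m_K^2-m_\pi^2$. We use the standard lowest-order $S$-wave
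amplitudes \cite{OO,GNP}, with the Gell-Mann--Okubo relation in the vertices.
They define $K=D+s(C-\gamma Q)$. Channel phases do not affect the poles.

For $I=0$, in the basis $(\pi\pi,K\bar K,\eta\eta)$,
\[
K=\begin{pmatrix}
s-\frac12m_\pi^2&\frac{\sqrt3}4s&-\frac1{2\sqrt3}m_\pi^2\\[2pt]
\frac{\sqrt3}4s&\frac34s&\frac23m_K^2-\frac34s\\[2pt]
-\frac1{2\sqrt3}m_\pi^2&\frac23m_K^2-\frac34s&\frac12m_\pi^2+\frac89\Delta
\end{pmatrix}.
\]
The singlet, octet and $\mathbf{27}$ directions are $(\sqrt3,2,-1)$,
$(\sqrt3,-1,1)$ and $(1,-2\sqrt3,-3\sqrt3)$. On the first two,
\[
-C^{-1/2}PDP\,C^{-1/2}=\frac{m_\pi^2}{135}
\begin{pmatrix}30&0\\0&120\end{pmatrix}
+\frac\Delta{135}\begin{pmatrix}20&-10\sqrt5\\-10\sqrt5&16\end{pmatrix}.
\]
Condition (\ref{masses}) gives $m_\pi^2\ge\Delta/15$. Since $22\cdot24>500$,
this matrix is positive. Since $20+10\sqrt5<45$, its norm is at most
$\frac89m_\pi^2+\frac13\Delta$. We may thus take
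\begin{equation}
s_A=\tfrac89m_\pi^2+\tfrac13\Delta,\qquad
\beta^2=\tfrac3{50}\Delta^2,\qquad b=0 .
\label{I0}
\end{equation}

For $I=1$, in the basis $(\pi\eta,K\bar K)$,
\[
K_{11}=\tfrac13m_\pi^2,\qquad K_{12}=\tfrac{\sqrt6}{12}(3s-4m_K^2),\qquad
K_{22}=\tfrac14s .
\]
The octet direction is $(\sqrt2,\sqrt3)$, and
\begin{equation}
s_A=\tfrac89m_\pi^2+\tfrac{16}{15}\Delta,\qquad
\beta^2=\tfrac2{75}\Delta^2,\qquad b=\tfrac25b_{\pi\eta}.
\label{I1}
\end{equation}

For $I=\frac12$, in the basis $(K\pi,K\eta)$, the octet direction is $(3,1)$,
and
\[
K=\frac s8\begin{pmatrix}5&3\\3&-3\end{pmatrix}
-\frac{m_\pi^2}6\begin{pmatrix}3&3\\3&-5\end{pmatrix}
-\frac\Delta{12}\begin{pmatrix}3&3\\3&-13\end{pmatrix}
-\frac5{12}(m_K-m_\pi)^2P .
\]
The last term is the recoil term $-\frac5{12}\Delta^2P/s$ of the partial-wave
projection. Like the recoil factor in (\ref{rho}), it is taken at threshold,
here that of $K\pi$, as part of the definition of the model. One finds
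\begin{equation}
s_A=\tfrac89m_\pi^2+\tfrac{16}{45}\Delta+\tfrac59(m_K-m_\pi)^2,\quad
\beta^2=\tfrac1{25}\Delta^2,\quad
b=\tfrac9{10}b_{K\pi}+\tfrac1{10}b_{K\eta}.
\label{Ihalf}
\end{equation}
In the last two sectors $-PDP=s_AC$ exactly.

We now maximize over (\ref{masses}). In (\ref{I0}) and (\ref{Ihalf}),
$s_A/m_K^2$ is convex in $m_\pi/m_K$, and checking the endpoints gives
$s_A\le\frac89m_K^2$. The $s_A$ of (\ref{I1}), and all the $\beta$ and $b_j$,
are largest at $m_K=4m_\pi=500$~MeV with the largest allowed $m_\eta$. There,
in GeV$^2$,
\[
\Delta<0.2344,\qquad b_{K\pi}<0.220,\qquad b_{K\eta}<0.006,\qquad
b_{\pi\eta}<0.341 .
\]
This gives the upper half of Table~\ref{tab}. Inserting the physical masses in
(\ref{I0})--(\ref{Ihalf}) gives the lower half. The function $\Phi$ increases
with $s_A$, $b$, $\beta$ and $r$, and decreases with $M$.
Theorem~\ref{count} therefore yields the count in (a) and the bounds in (d).
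Since $\Phi$ is convex in $L$, it is below one for $1\le L\le1.32$~GeV$^2$,
which yields (b).

In the exotic sectors $P=0$. The left side of (\ref{flux}) is then nonpositive
throughout the upper half-plane, so $d_\epsilon$ has no zero there.

The continuity in (c) is part of Theorem~\ref{count}. In the flavor limit all
matrices are multiples of the identity on each of $\mathbf 1$, $\mathbf 8$ and
$\mathbf{27}$. Theorem~\ref{count} with $n=p=1$ gives one state for the
singlet and one for the octet, and the $\mathbf{27}$ has none.
\hfill$\square$

\subsection*{Proof of (i)--(iii)}

(i) Take one channel with $rV=cs$ and $b=0$. Theorem~\ref{count} gives
$|s|\le r/(1.44\,c)$. In the massless limit $\im\chi=1+\theta/\pi$, with
$\theta=\arg s$. The imaginary part of the pole equation
$r/(cs)+B+\chi=0$ then reads
\[
|s|=\frac rc\,\frac{\sin\theta}{1+\theta/\pi}.
\]
The real part can be satisfied by choosing the constant $B$. At $\theta=1.35$
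this gives $|s|>r/(1.47\,c)$, and by continuity the same holds for small
masses.

(ii) On such a sheet write $T^{-1}=W+B$, with $B$ constant. Above all
thresholds $\im W=\diag(\pm\rho_j)$, with both signs present. So $\im W$ is
indefinite at nonreal points $s$ close to any large real energy. At such a
point choose real vectors with $e_1^T(\im W)e_1=-e_2^T(\im W)e_2=1$. They are
linearly independent. Put $v=e_1+ie_2$ and $-Wv=h_1+ih_2$, with $h_1,h_2$
real. Then $\im(v^\dagger Wv)=0$, which means $e_1\cdot h_2=e_2\cdot h_1$.
This is the condition for a real symmetric $B$ with $Be_k=h_k$ to exist. For
that $B$ we have $(W+B)v=0$, so $s$ is a pole.

(iii) In the singlet or the octet the pole equation is the scalar equation
$1+VX=0$. It has no real solution outside $[0,4m^2]$, since $\im X>0$ there.
At $s=0$ we have $\hat d_0\ne0$, because $V(0)\ne0$. On $(0,4m^2]$ it reads
$V(J-B+2|\rho|)=1$. But there
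\[
V\,(J-B+2|\rho|)\le\frac32\,\frac{2s+2\sqrt{s(4m^2-s)}}{r(1-4m^2/M^2)}
\le\frac{6(1+\sqrt2)\,m^2}{r(1-4m^2/M^2)}<\frac{0.284}{0.306}<1 .
\]
So no state is real. \hfill$\square$

\end{document}
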